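# Three-Dimensional Order by Disorder in the Ising Antiferromagnet on the Inverse Perovskite Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously the low-temperature order of the antiferromagnetic Ising model on the inverse perovskite lattice. Simulations indicated a partially disordered phase in which square layers order independently, so that the order is two-dimensional. We prove that this dimensionality reduction is absent at all sufficiently low positive temperatures, for every field and anisotropy at which the phase occurs. Thermal fluctuations lock the layers into three-dimensional long-range order. Of the exponentially many stackings, two survive for anisotropic couplings, and three on the $1/3$ plateau of the isotropic model. Along every ray from the zero-temperature multicritical point into this phase, the ordering temperature is at least linear in the perturbation. The proof combines reflection positivity with a statistical test performed on the interlayer spins.

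**Keywords:** geometrical frustration, inverse perovskite, Ising model, order by disorder, dimensionality reduction, reflection positivity

Frustration often leaves a magnet with far more ground states than its symmetry requires. Ground states of equal energy may support different excitations, so the degeneracy need not survive at temperature $T>0$. Selection of this kind is called order by disorder [1].

The standard three-dimensional (3D) Ising example is the face-centered cubic (fcc) antiferromagnet. Its ground states are stacks of independent antiferromagnetic (AF) planes [2], but low-temperature expansions favor a few periodic stackings [3]. Bricmont and Slawny gave a rigorous theory of such selection [4]. Reflection positivity has served the same purpose for orbital models [5] and, in recent work by He, for a lattice gas of plates with sliding layers [6].

In this paper we consider the inverse perovskite (or octochlore) lattice of corner-sharing octahedra. Tahara, Motome and Imada [7] obtained the phase diagram of its AF Ising model by Monte Carlo simulation. They found a multicritical point at $T=0$, from which a field or an anisotropy induces a partially disordered AF (PDAF) phase. They described this phase as 2D order in a 3D system. Each of the $L$ layers chooses its Néel pattern independently, which gives $2^L$ states, or $3\times2^L-3$ for isotropic couplings. Later Ising studies of the lattice [8,9] concentrated on further-neighbor and dipolar couplings, and we know of no reexamination of the PDAF phase.

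We prove that the layers are in fact locked at low $T$. The spins between two layers record, in their correlations, which Néel pattern is present. Reflection positivity then forces the two layers to agree. The argument needs neither a low-temperature expansion nor a map that realigns the layers, as in ref. 6. It also covers zero field, where the ground-state entropy is extensive.

The Hamiltonian is that of ref. 7, with $K\equiv J_\perp$:

$$\mathcal H=J\sum_{\langle i,j\rangle\in\parallel}S_iS_j+K\sum_{\langle i,j\rangle\in\perp}S_iS_j-h\sum_iS_i .\tag{1}$$

The spins $S_i=\pm1$ sit on the edges of the cubic torus $(\mathbb Z/L\mathbb Z)^3$ with $L$ even, so each vertex is the center of an octahedron. Perpendicular edges with a common vertex are coupled by $K$ if one is a $z$-edge, and by $J$ otherwise. We write $P$ for the Gibbs probability at $\beta=1/T$, and measure distances in the maximum norm. By spin reversal we may take $h\ge0$. The PDAF region is then

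$$0<K\le J,\qquad 0\le h<4(J+K),\qquad (K,h)\ne(J,0).\tag{2}$$

Let $a,b,c\in\{0,\pm1\}$ be the averages of the two $x$-, $y$- and $z$-edge spins at a vertex. Put $t=a+b$ and $d=4(J-K)$. Up to a constant, $\mathcal H$ is the sum over vertices of

$$E=4J(ab+1)+4Kct+h(1-t-c).\tag{3}$$

**Table I.** The vertex energy $E$.

| $(a,b)$ | $t$ | $c=1$ | $c=0$ | $c=-1$ |
|---|---|---|---|---|
| $(1,-1),(-1,1)$ | $0$ | $0$ | $h$ | $2h$ |
| $(0,0)$ | $0$ | $4J$ | $4J+h$ | $4J+2h$ |
| $(1,0),(0,1)$ | $1$ | $4J+4K-h$ | $4J$ | $d+h$ |
| $(-1,0),(0,-1)$ | $-1$ | $d+h$ | $4J+2h$ | $4J+4K+3h$ |
| $(1,1)$ | $2$ | $8J+8K-2h$ | $8J-h$ | $2d$ |
| $(-1,-1)$ | $-2$ | $2d+2h$ | $8J+3h$ | $8J+8K+4h$ |

In the region (2) all entries are nonnegative. Let $\Delta$ be the smallest positive one. A vertex is *good* if $E=0$ and a *defect* otherwise.

A good vertex has *color* X if $(a,b)=(-1,1)$, color Y if $(a,b)=(1,-1)$, and color Z if $(a,b,c)=(1,1,-1)$. Color Z occurs only for $J=K$. For $h>0$, colors X and Y have $c=1$. Since neighboring vertices share a spin, the colors obey a *line rule*: two good neighbors along $x$ are either both X or both not X. The same holds for Y along $y$ and for Z along $z$.

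**Theorem.** *For all parameters in (2) there is $T_0>0$ with the following property. For $0<T<T_0$, all sufficiently large even $L$, and any two vertices $v,v'$,*

$$P(v\text{ and }v'\text{ are good and have the same color})\ge1-C_0e^{-\Delta/T},\tag{4}$$

*where $C_0$ is an absolute constant. On any ray $(d,h)=\lambda(d_0,h_0)$ at fixed $K$, one may take $T_0\ge\mathrm{const}\times\lambda$ for small $\lambda>0$.*

The layer order parameter of ref. 7 is $m_{xy}(z)=L^{-2}\sum(a-b)/2$, summed over layer $z$. For $J>K$, eq. (4) gives

$$\langle m_{xy}(z)\,m_{xy}(z')\rangle\ge1-2C_0e^{-\Delta/T}\quad\text{for all }z,z'.$$

Independent layers would give zero for $z\ne z'$. For $J=K$, eq. (4) places the three sublattice magnetizations near a permutation of $(-1,1,1)$, whereas a random stacking gives $(0,0,1)$.

The proof uses two energy scales. For $h\le2K$ they are

$$E_*=4d+10h,\qquad \mu=\min(d+h,\,2K),$$

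and for $h>2K$ they are

$$E_*=\min(8J+2h,\;16J,\;48J+16K-8h),\qquad \mu=\min(4J-|4K-h|,\;2h-4K).$$

Both are positive in (2). We also set

$$n=\lceil3(E_*+\mu)/\Delta\rceil,\quad R=3n+3,\quad \rho=2^{-320}e^{-\beta E_*},\quad \varepsilon=64e^{-\beta\Delta}.$$

The letter $C$ denotes positive constants that depend only on $n$. Our only assumption on the temperature is that, for a sufficiently large $C$,

$$\beta\min(\Delta,\mu,K)\ge C.\tag{5}$$

Our main tool is reflection positivity [10]. Let $\theta$ be the reflection in a pair of opposite coordinate planes through edge midpoints. Given the spins in these planes, the two halves of the torus are independent mirror copies. Hence

$$\langle F\,\theta G\rangle^2\le\langle F\,\theta F\rangle\langle G\,\theta G\rangle\tag{6}$$

for real functions $F,G$ of the spins in one closed half.

The resulting chessboard estimate [10] bounds the joint probability of events on distinct octahedra by a product. Each factor is the $L^3$-th root of the probability that the event, repeatedly reflected, occurs on every octahedron. Reflecting a six-spin state $\alpha$ produces a single configuration of energy $L^3E(\alpha)$, and the partition function of $\sum E$ is at least 1. For any vertex set $\Lambda$, therefore,

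$$P(\text{state }\alpha_v\text{ at every }v\in\Lambda)\le\exp\Big[-\beta\sum_{v\in\Lambda}E(\alpha_v)\Big].\tag{7}$$

In particular, $k$ given vertices are all defects with probability at most $\varepsilon^k$.

We need one consequence of (7). Attach to each of the $L^2$ sites $p$ of a horizontal plane a variable $f_p\in[0,2]$. Suppose that it depends only on the octahedra in a box $B+p$, whose size depends only on $n$, and that $f_p\exp(-\beta\sum_{B+p}E)\le2e^{-\beta U}$ in every configuration. Then

$$P\Big(\sum_pf_p\ge\eta L^2\Big)\le e^{-\eta L^2/C}\qquad\text{for }\eta\ge Ce^{-\beta U}.\tag{8}$$

To see this, split the sites into $N\le C$ families, each with disjoint boxes. Put $\zeta=2\cdot64^{|B|}e^{-\beta U}$. By (7), a family of $k$ sites satisfies $\langle\prod(1+f_p)\rangle\le(1+\zeta)^k$. Since $e^{f/2}\le1+f$ on $[0,2]$, Hölder's inequality gives $\langle\exp(\sum_pf_p/2N)\rangle\le e^{\zeta L^2/N}$. Markov's inequality yields (8) for $\eta\ge4\zeta$.

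First, we formulate the test that locks the layers. The *ring* of radius $r$ about a site of a layer consists of the vertices of that layer at distance $r$. The site is *Y-regular* if at most $n$ of the rings $r=1,\dots,R$ contain a vertex that does not have color Y. Let $\mathcal Y_z$ be the event that all but at most $\rho L^2$ sites of layer $z$ are Y-regular. Define $\mathcal X_z$ in the same way.

Let $s_p$ be the spin between layers 0 and 1 at horizontal position $p$. Writing $[\,\cdot\,]$ for an indicator, put

$$\pi_\pm=(1+e^{\mp2\beta h})^{-1},\qquad g_p=[s_p=-1]-\pi_-,\qquad g_A=\prod_{p\in A}g_p .$$

Choose

$$A=\{-e_x,\,e_x,\,e_y\}\ \ (h\le2K),\qquad A=\{0,\,e_y\}\ \ (h>2K),$$

and let $A'$ be the image of $A$ under $x\leftrightarrow y$. The test statistic is

$$D=\sum_p\,(g_{A+p}-g_{A'+p}).$$

We shall prove

$$P(\mathcal Y_0\cap\mathcal Y_1\cap\{D\le0\})\le4e^{-\rho^2L^2/C}.\tag{9}$$

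The symmetry $x\leftrightarrow y$ exchanges X and Y and reverses $D$, so the same bound holds for $\mathcal X_0\cap\mathcal X_1\cap\{D\ge0\}$. Now $D$ depends only on spins in the reflection plane $z=1/2$. Splitting according to its sign and applying (6), we obtain

$$\begin{aligned}P(\mathcal Y_0\cap\mathcal X_1)&\le P(\mathcal Y_0\cap\mathcal Y_1\cap\{D\le0\})^{1/2}+P(\mathcal X_0\cap\mathcal X_1\cap\{D\ge0\})^{1/2}\\&\le4e^{-\tau L^2},\qquad \tau=e^{-2\beta E_*}/C.\end{aligned}\tag{10}$$

A stacking fault between ordered layers thus costs a free energy proportional to its area, although it costs no energy in a ground state.

To prove (9), we express $D$ through excitations. Let $u_p$ be the sum of $t$ over the two vertices adjacent to $s_p$. Given all other spins, the $s_p$ are independent, and

$$\pi_+P(s_p=-1\mid u_p)=e^{4\beta Ku_p}\,\pi_-P(s_p=1\mid u_p).$$

Call $p$ *positive* if $u_p>0$ and $s_p=-1$, and *negative* if $u_p<0$ and $s_p=1$. By the last identity, $g_p$ has the same conditional mean as

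$$\chi_p=(1-e^{-4\beta K|u_p|})\big(\pi_+[p\text{ positive}]-\pi_-[p\text{ negative}]\big).$$

Define $\chi_A$ and $D^\chi$ by replacing $g$ with $\chi$. Then $D-D^\chi$ has conditional mean zero. It changes by at most 12 when one $s_p$ is flipped, because $s_p$ enters at most six products of each kind. The bounded-difference inequality [11] gives

$$P(D-D^\chi\le-4\rho L^2)\le e^{-2\rho^2L^2/9}.\tag{11}$$

A product $\chi_A$ or $\chi_{A'}$ vanishes unless each of its sites is positive or negative. If $N_-$ sites are negative, its sign is $(-1)^{N_-}$ and its modulus is at most $e^{-2\beta hN_-}$. We therefore define its *cost* as the energy in a surrounding box plus $2hN_-$. The boxes are

$$B_r=\{|x|,|y|\le r,\ -r\le z\le r+1\}.$$

The terms that lower $D^\chi$ are collected in

$$\xi_p=\max(-\chi_{A+p},0)+\max(\chi_{A'+p},0)\in[0,2].$$

**Lemma.** *If $p$ is Y-regular in both layers 0 and 1, then $\xi_p\exp(-\beta\sum_{B_R+p}E)\le2e^{-\beta(E_*+\mu)}$.*

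*Proof.* Take $p=0$. We must show that $\chi_A<0$ and $\chi_{A'}>0$ each require a cost of at least $E_*+\mu$. This is clear if $B_R$ contains more than $n$ defects. Otherwise, among the $3n+1$ radii $3\le r\le R$, there is one for which the surface of $B_r$ has no defect and the rings in both layers have color Y.

The top and bottom faces of this $B_r$ contain no Z. Indeed, by the line rule a face cannot contain both X and Y, since their rows would cross. If it has no X, the $y$-row through a Z vertex is entirely Z. If it has no Y, the $x$-row is. This row meets a side face, along which Z propagates vertically to the ring, a contradiction.

Call an $x$- or $y$-edge of layer 0 or 1 inside the ring *flipped* if it differs from the pattern Y. We have the following facts in $B_r$.

- (i) A maximal straight segment of flipped edges ends at two vertices with $ab=0$.
- (ii) At each vertex of these layers, $t$ is the number of flipped $y$-edges minus the number of flipped $x$-edges. Hence a positive site touches a $y$-segment and a negative site touches an $x$-segment.
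- (iii) If $h>0$, a down $z$-spin has a vertex with $c=0$ above it in its column, and another below it.

Consider first $h\le2K$. Each entry of Table I satisfies

$$E\ge h[c=0]+(d+h)[ab=0]+2K[a=b=0]+\big(2d+2h[c=1]\big)[ab=1].\tag{12}$$

Each of the three sites contributes $2h$ to the cost. A negative site does so by definition, and a positive site by (iii) and the first term of (12). Let $W$ be the number of vertices with $ab=0$ in layers 0 and 1 of $B_r$. The cost is at least $6h+(d+h)W$, plus the last two terms of (12). By (ii), the unwanted signs arise in four ways.

- For $A$ with $N_-=1$, there are segments on two different $y$-lines and on an $x$-line.
- For $A'$ with $N_-=2$, there are segments on two different $x$-lines and on a $y$-line.
- For $A$ with $N_-=3$, there are segments on two different $x$-lines.
- For $A'$ with $N_-=0$, there are segments on two different $y$-lines.

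Different parallel lines are disjoint, so $W\ge4$ and the cost is at least $6h+4(d+h)=E_*$. If $W\ge5$, it is larger by $d+h$. If one of these vertices has $a=b=0$, it is larger by $2K$.

Otherwise there are exactly two segments, so we are in one of the last two cases. A single segment then touches both opposite sites of the triple. It passes through the origin, where no perpendicular edge is flipped, so $ab=1$ there. The column through the origin adds $2d+2h$, by the last term of (12) if $c=1$, and with the help of (iii) otherwise. In every case the cost is at least $E_*+\mu$.

Now let $h>2K$. By Table I, a vertex with $ab=0$ has $E\ge w\equiv4J-|4K-h|$, and one with $c=0$ has $E\ge w'\equiv\min(h,8J-h)$. Put

$$\kappa_0=\min(4J,\,12J+4K-2h),\qquad \kappa=\kappa_0+\min(h,\kappa_0)=E_*/2.$$

A negative site is adjacent to a vertex with $t<0$. It therefore costs at least

$$(d+h)+2h=4J+h+(2h-4K)\ge\kappa+\mu.$$

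At a positive site, both adjacent vertices have $c\le0$. Attach to each an *arm*, consisting of the vertex, the half-column leading away from the plane $z=1/2$, and one half of its $y$-line. If $t\le0$, the vertex alone has $E\ge h$. If $t>0$, the half-column adds $w'$ when $c=-1$, and the half-line adds $w$ when $t=2$. For $(t,c)=(1,0),(1,-1),(2,0),(2,-1)$, the arm energy is thus at least

$$4J,\qquad d+h+w',\qquad 8J-h+w,\qquad 2d+w'+w,$$

respectively. All four are at least $\kappa_0$:

- The second is at least $4J$, because $h+w'\ge4K$.
- The third equals $12J-4K$ for $h\le4K$, and $12J+4K-2h$ for $h\ge4K$.
- The fourth equals $3d+2h\ge4J$ for $h\le4K$. It equals $12J-4K$ for $4K\le h\le4J$, and $2d+12J+4K-2h$ for $h\ge4J$.

At least one of the two vertices has $t>0$, so the two arms cost at least $\kappa$. If both halves of the $y$-lines are included, (i) supplies a segment end not yet counted. The bound then becomes $\kappa+w\ge\kappa+\mu$.

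If $\chi_A<0$, one site is positive and the other negative. Directing the arms of the former away from the latter gives a cost of at least $2\kappa+\mu$. The two sites of $A'$ lie in different planes $x=\mathrm{const}$, so $\chi_{A'}\neq0$ costs at least $2\kappa+2\mu$. ∎

Next, we exhibit an excitation with $\chi_A>0$ and cost exactly $E_*$. Let $F_p$ be the set of at most 300 edges of the octahedra in layers 0 and 1 within horizontal distance 2 of $p$. Call $p$ *available* if, keeping the other spins fixed, $F_p$ can be filled so that three conditions hold: all octahedra touching $F_p$ are good, those in layers 0 and 1 have color Y, and all $z$-edges of $F_p$ are up. Starting from this filling, with $p=0$, make the following flips.

- For $h\le2K$, flip the three edges of layer 0 that join the origin to $A$, and both $z$-edges at the vertex $e_y$ of layer 0. Four vertices get energy $d+h$, two get $h$, and $N_-=2$. The cost is $4d+10h$.
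- For $2K<h\le4J$, flip $s_0$, $s_{e_y}$ and the edge from $0$ to $e_y$ in layer 0. The cost is $8J+2h$.
- For $4J<h\le4J+2K$, also flip that edge in layer 1. The cost is $16J$.
- For $h>4J+2K$, flip $s_0$, $s_{e_y}$ and the three edges from $-e_y$ to $2e_y$ in both layers. The cost is $4(8J-h)+4(4J+4K-h)$.

Since $E\ge0$, this excitation has conditional probability at least $2^{-300}e^{-\beta(E_*-2hN_-)}$. It has $\chi_A\ge4^{-3}e^{-2\beta hN_-}$, because $e^{-4\beta K}\le1/2$ by (5). At an available site, $\max(\chi_{A+p},0)$ therefore has conditional mean at least $2^{-306}e^{-\beta E_*}$.

We can now prove (9). Take a grid of at least $L^2/100$ sites with spacing at least 7, and condition on the spins outside all their sets $F_p$. These spins determine availability, and the fillings of different $F_p$ are conditionally independent.

A site is available if it is Y-regular in both layers and $B_R+p$ has no defect, because Y then propagates inward from a ring. (For $h=0$ the $z$-edges can be turned up at no cost.) Apply (8) with $U=\Delta$ and $\eta=1/400$. On $\mathcal Y_0\cap\mathcal Y_1$, at least $L^2/200$ grid sites are then available, except with probability $e^{-L^2/C}$.

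In that case the sum of $\max(\chi_{A+p},0)$ over the grid has conditional mean at least $20\rho L^2$. By Chernoff's bound for independent variables in $[0,1]$, it exceeds $10\rho L^2$ except with probability $e^{-2\rho L^2}$.

On $\mathcal Y_0\cap\mathcal Y_1$, sites that are irregular in either layer contribute at most $4\rho L^2$ to $\sum_p\xi_p$. By the Lemma and (8) with $U=E_*+\mu$, the other sites contribute at most $2\rho L^2$, except with probability $e^{-\rho L^2/C}$. Outside these three exceptional events,

$$D^\chi\ge(10-4-2)\rho L^2=4\rho L^2 .$$

Together with (11), this proves (9), and hence (10).

We next exclude stacking faults from the whole system. A *cluster* $\Gamma$ is a maximal connected set of defects, where vertices at distance 1 in the maximum norm count as adjacent. Its *halo* consists of the vertices within distance $|\Gamma|$ of it, and has diameter less than $3|\Gamma|$. By (7), all clusters have $|\Gamma|<L/10$ except with probability $L^3(C\varepsilon)^{L/10}$. We work on this event.

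A lattice edge with good endpoints has *type* 0 if their colors agree. Otherwise its type is the ordered pair of colors. Opposite edges of a plaquette with four good corners have the same type. For example, let a $z$-edge have type (X,Y). By the line rule, its neighbor along $x$ has lower end X, and an upper end that is neither X nor Z. The other cases follow by permuting the axes.

A *slab* is the set of $L^2$ parallel edges between two adjacent layers, in any of the three directions. Call such an edge bad if it has a defect endpoint. By planar duality, the edges that are neither bad nor enclosed by a circuit of bad edges form one set connected through plaquettes. Their common type is the *type of the slab*. The defects of a circuit belong to a single cluster, whose halo contains both ends of each enclosed edge. Thus every edge with an endpoint outside all halos has the type of its slab.

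Suppose the slab between layers 0 and 1 has type (Y,X). All vertices of layer 0 outside the halos then have color Y. A halo meets at most $3|\Gamma|$ rings about a given site. A site that is not Y-regular is therefore of one of two kinds:

- It has more than $n/3$ defects within distance $R+2n$.
- It lies within distance $R$ of the halo, in this layer, of a cluster with $|\Gamma|>n$.

By (8) with $U=n\Delta/3\ge E_*+\mu$, there are at most $\rho L^2/2$ sites of the first kind, except with probability $e^{-\rho L^2/C}$.

Let $M$ count the sites of the second kind. A cluster of size $k>n$ accounts for at most $(2R+3k)^2\le81k^2$ of them, and $81k^2/L\le9k$. At most $L^2C^k$ connected sets of size $k$ have a halo meeting the layer. Distinct clusters are disjoint, so expanding the exponential over clusters and using (7) gives, on the event under consideration,

$$\langle e^{M/L}\rangle\le\exp\Big[\sum_{k>n}L^2C^k\,\frac{81k^2}{L}\,e^{9k}\varepsilon^k\Big]\le e^{\rho L/4}.$$

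The last step uses $\varepsilon^n\le Ce^{-\beta(E_*+\mu)}$ and (5). Hence $M\le\rho L^2/2$ except with probability $e^{-\rho L/4}$.

The same argument applies to layer 1. Up to these exceptions, type (Y,X) implies $\mathcal Y_0\cap\mathcal X_1$, whose probability is bounded by (10). For $J>K$, the only nonzero slab types are (X,Y) and (Y,X), normal to $z$. For $J=K$, the others follow by cubic symmetry. Summing over the $3L$ slabs, we conclude that

$$P(\text{all clusters are smaller than }L/10\text{ and all slabs have type }0)\ge1-e^{-\gamma L}\tag{13}$$

for some $\gamma>0$ and all large $L$.

Finally, we derive (4). On the event (13), the color is constant along any lattice path that avoids the halos. Let $v,v'$ lie in one coordinate plane, and suppose that no such path joins them in that plane. By planar duality, the halos contain a connected set that contains or surrounds $v$ or $v'$, or else winds around the torus.

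Choose two points realizing the diameter of this set. They are linked by a chain of distinct clusters $\Gamma_1,\dots,\Gamma_j$ whose successive halos touch. If the sizes are $k_i$ and $k=\sum k_i$, the diameter is at most $3k$. In each of the above cases, $\Gamma_1$ then lies within distance $7k$ of $v$ or $v'$.

We count such chains at fixed $k$. There are at most $2^k$ sequences of sizes and $e^{O(k_i)}$ shapes for $\Gamma_i$. There are $O(k^3)$ positions for $\Gamma_1$, and $O((k_i+k_{i+1})^3)$ positions for $\Gamma_{i+1}$ given $\Gamma_i$. The total is at most $C_1^k$, with $C_1$ absolute. The probability that a chain exists is therefore at most

$$\sum_{k\ge1}(C_1\varepsilon)^k\le2C_1\varepsilon.$$

Any two vertices can be linked through a third that shares a coordinate plane with each. With (13), this proves (4).

On a ray $(d,h)=\lambda(d_0,h_0)$ with small $\lambda$, the energies $\Delta$, $\mu$ and $E_*$ are all proportional to $\lambda$. Hence $n$ is constant along the ray, and (5) holds for $T\le\mathrm{const}\times\lambda$. This completes the proof of the Theorem. ∎

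The locking has a simple interpretation. Both Néel patterns have $t=0$, so a perfect layer exerts no field on the interlayer spins. In a Y layer, however, flipped segments along $x$ carry $t<0$ and those along $y$ carry $t>0$, while in an X layer the roles are exchanged. The interlayer spins inherit this orientation, and they cannot be typical of both patterns at once.

In summary, the PDAF phase has 3D long-range order at sufficiently low $T>0$ throughout the region (2). Its stacking degeneracy is lifted, and only the two uniform stackings survive for $J>K$, or the three for $J=K$. In this respect the inverse perovskite model resembles the fcc antiferromagnet. The immediate appearance of order around the multicritical point, observed in ref. 7, is established with a linear lower bound on the ordering temperature.

Our constants are not optimized, and $T_0$ lies far below the simulated transition temperatures. We have not determined the critical behavior, nor proved that the isotropic zero-field model stays disordered. Either the transition found in ref. 7 leads directly into the 3D ordered phase, or a further transition lies below it. In the first case we expect the reported 2D Ising exponents to describe a crossover caused by the weak interlayer coupling. Measuring $\langle m_{xy}(z)\,m_{xy}(z+1)\rangle$ in wide samples would help to decide between the two.
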